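\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\bs}{\mathbf s}
\newcommand{\CR}{\mathbf{CR}}
\newcommand{\DR}{\widehat{\mathbf{CR}}}
\newcommand{\Tx}{T_{\max}}
\newcommand{\Tn}{T_{\min}}

\begin{document}
\title{The Competitive Capacity of Arbitrarily Varying Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The competitive capacity of an arbitrarily varying channel (AVC) is the largest fraction of the clairvoyant rate that one rateless code can guarantee on every state sequence. Langberg and Sabag asked whether it has a single-letter expression, and whether finitely many input distributions attain it. We characterize the competitive capacity of every non-symmetrizable finite AVC and answer both questions in the negative. The capacity is determined by a continuous-time game between input schedules and state paths, and it can be computed to any accuracy. We solve this game exactly on a family of two-state channels. The solution has infinitely many corners, which rules out every single-letter or finite-letter formula with bounded auxiliary alphabets. We also give a binary-input AVC on which no finite number of input distributions is optimal. With feedback the picture changes: the competitive capacity has a simple single-letter expression, which we derive.
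\end{abstract}

\section{Introduction}
A code for an unknown channel is usually designed for the worst case. Such a code gains nothing when the channel turns out to be good. A rateless code can gain, because its decoder stops as soon as it has heard enough. Its encoder must still choose the input statistics without knowing the channel.

Langberg and Sabag \cite{LS1} measured the cost of this ignorance by a competitive ratio. They compared the expected decoding time of one universal code with that of a clairvoyant code built for the true channel. For a finite family of channels that stay fixed in time, they gave a single-letter expression with one input distribution per channel. They named time-varying channels and feedback as subjects for further study.

The standard model of time variation is the AVC \cite{BBT}, whose classical capacity is attained by one input distribution. In a sequel \cite{LS2}, Langberg and Sabag showed that this fails for the competitive capacity $\CR$. On a two-state example, one distribution gives $1/3$, two give at least $11/24$, and $\CR\le1/2$. They left two questions open. Does $\CR$ have a single-letter characterization? Is there a finite $\ell$ such that codes with $\ell$ input distributions attain it?

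\subsection{Our results and related work}
Theorem~\ref{th:game} characterizes $\CR$ for every non-symmetrizable finite AVC, with deterministic codes and no state information at either terminal. Symmetrizable AVCs admit no reliable code. The characterization is a game in continuous time, and it gives an algorithm for computing $\CR$.

Theorems~\ref{th:nosl} and~\ref{th:inf} show that this game cannot be reduced to finitely many variables. The first evaluates $\CR$ on a one-parameter family of two-state AVCs and deduces that no finite-letter formula exists. The second gives one AVC on which every finite number of input distributions is strictly suboptimal. Theorem~\ref{th:fb} gives a single-letter formula for the case of feedback. For the example of \cite{LS2}, we raise the lower bound to $17/36$, and show that this value is exact when decoding times must hold with high probability.

\subsubsection{Related work}
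Input distributions that change with time go back to static broadcasting \cite{SF}. Rateless codes for AVCs with decoder state information appear in \cite{DKF,SG}. For such channels, \cite{LS2} proves achievability for a fixed sequence of finitely many input distributions. Our achievability proof combines known tools: rateless decoding by empirical mutual information \cite{LF11}, and elimination of common randomness \cite{Ahl}. With feedback, we use the idea of Lomnitz and Feder \cite{LF13} of choosing the input distribution by online prediction. Their benchmark is the capacity of the time-averaged channel, which is in general smaller than the clairvoyant rate.

K\"orner \cite{Kor} raised the question of what a single-letter characterization is. For channels with memory, negative answers have been derived from uncomputability \cite{EP,Aga,BSP}. That route is closed here, since $\CR$ is computable. We use Wilkie's o-minimality theorem \cite{Wil} instead. O-minimality is also used in \cite{mimo}, to study exact expressions for a MIMO capacity. As in \cite{Aga}, we require bounded auxiliary alphabets. Some restriction is needed, because unrestricted first-order formulas on random variables express very general capacity regions \cite{Li}.

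\section{Model: Competitive analysis over AVCs}\label{sec:model}
An AVC is a family $\cW=\{W_s(y|x)\}_{s\in\cS}$ with finite alphabets $\cX,\cY,\cS$. A sequence $\bs\in\cS^\infty$ is fixed in advance, and $W_{s_i}$ acts at time $i$. Logarithms are binary, and $h$ is the binary entropy function.

For a distribution $q$ on $\cS$, let $W_q=\sum_sq(s)W_s$. Let $I(p,q)$ be the mutual information across $W_q$ under the input distribution $p$. It is concave in $p$ and convex in $q$. Let $C_s$ be the capacity of $W_s$, and put
\[
C(q)=\sum_sq(s)C_s,\qquad F(q)=\max_pI(p,q),\qquad C_\star=\min_qF(q).
\]
Then $C_\star\le F(q)\le C(q)$. Fix a saddle point $(p_\star,q_\star)$, so that $I(p,q_\star)\le C_\star\le I(p_\star,q)$ for all $p,q$.

The AVC is \emph{symmetrizable} if some channel $U(s|x)$ makes $\sum_sU(s|x')W_s(y|x)$ symmetric in $x,x'$. In that case, states generated by $U$ from a random codeword force an average error of at least $1/4$ \cite{Eri}. The argument applies unchanged to infinite codewords. We therefore assume throughout that $\cW$ is not symmetrizable. By \cite[Theorem~1]{CN}, $C_\star>0$, and deterministic block codes of some positive rate have vanishing average error, uniformly in $\bs$. We write
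\[
C_{\max}=\max_sC_s,\qquad \Tn=1/C_{\max},\qquad \Tx=1/\min_sC_s .
\]

The AVC has \emph{decoder state information} (DSI) if the output determines the state. Then $I(p,q)=\sum_sq(s)I_s(p)$, where $I_s(p)$ is the mutual information across $W_s$. If $U$ symmetrizes such an AVC, summing over the outputs of state $s$ shows that $U(s|x)$ does not depend on $x$, and then $C_s=0$ whenever $U(s|x)>0$. So a DSI channel with all $C_s>0$ is not symmetrizable.

\subsection{Code}
The message $M$ is uniform on $[1:2^k]$. A rateless code consists of an encoder $E:[1:2^k]\to\cX^\infty$, a stopping time $\tau$ of the output sequence, and an estimate of $M$ computed from $Y^\tau$. All maps are deterministic. Let $P_e(\bs)$ be the average error probability, $P_e=\sup_{\bs}P_e(\bs)$, and $\tau_k(\bs)=\E[\tau\mid\bs]$. Let $\tau^*_{k,\epsilon}(\bs)$ be the infimum of $\tau_k(\bs)$ over codes designed for $\bs$ with $P_e(\bs)\le\epsilon$.

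\begin{definition}
The competitive capacity is\footnote{In \cite{LS1,LS2} one takes a sequence $\epsilon_k\to0$ and evaluates the clairvoyant time through the capacities $C_s$. That evaluation presumes that $\epsilon_k$ does not decay too fast. The iterated limit makes this explicit. Its existence is part of Theorem~\ref{th:game}.}
\[
\CR=\lim_{\epsilon\to0}\limsup_{k\to\infty}\ \sup_{\text{codes}:\,P_e\le\epsilon}\ \inf_{\bs}\frac{\tau^*_{k,\epsilon}(\bs)}{\tau_k(\bs)} .
\]
The \emph{deadline} version $\DR$ is obtained by replacing $\E[\tau\mid\bs]$ with $\min\{n:\Pr(\tau>n\mid\bs)\le\epsilon\}$ for both codes. We write $\CR_{\rm fb}$ and $\DR_{\rm fb}$ when the encoder also sees past outputs.
\end{definition}

The next definition follows \cite{LS2}.

\begin{definition}
A code is \emph{$\eta$-close to $\ell$ distributions} if there is a sequence $p_1,p_2,\dots$ that changes value at most $\ell-1$ times and satisfies $\sum_{i\le n}{\rm TV}(P_{X_i},p_i)\le\eta n$ for all $n$. Here $P_{X_i}$ is the law of the $i$th symbol of $E(M)$. We define $\CR_\ell$ as $\CR$ restricted to such codes, using upper limits and letting $\eta\to0$ last.
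\end{definition}

Let $n_k(\bs)=\min\{n:\sum_{i\le n}C_{s_i}\ge k\}$. The following standard fact is proved in the Appendix.

\begin{lemma}\label{lem:bench}
Fix $\epsilon<1/2$. Under either criterion, with or without feedback, and uniformly in $\bs$,
\[
(1-\epsilon-o(1))\,n_k(\bs)\le\tau^*_{k,\epsilon}(\bs)\le(1+o(1))\,n_k(\bs).
\]
\end{lemma}

\section{Main results}\label{sec:main}
\subsection{Simple lower bound}
A code drawn from $p_\star$ collects at least $C_\star$ bits per channel use. The clairvoyant code collects at most $C_{\max}$. This gives $\CR\ge C_\star/C_{\max}$.

The encoder can do better by favoring the good states at first. If they occur, the clairvoyant code finishes early and the extra information is needed. If they do not, the clairvoyant code is also slow, and there is time to recover.

\subsection{The competitive capacity}
Measure time in units of $k$ channel uses. A \emph{schedule} $p(t)$ is a step function on $[0,\infty)$, with finitely many pieces, whose values are input distributions. A \emph{path} $q(t)$ is such a function whose values are state distributions. For $b>0$, define
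\[
\theta_b(p,q)=\inf\Big\{t:\int_0^tI(p(u),q(u))\,du\ge b\Big\},\qquad
T_b(q)=\inf\Big\{t:\int_0^tC(q(u))\,du\ge b\Big\}.
\]
We omit the subscript when $b=1$. Thus $\theta$ is the decoding time of the universal code, and $T\in[\Tn,\Tx]$ is that of the clairvoyant code.

\begin{theorem}[Competitive capacity of an AVC]\label{th:game}
For every non-symmetrizable AVC,
\begin{equation}\label{eq:game}
\frac1{\CR}=\inf_\mu\,\sup_q\frac{\E_{p\sim\mu}\,\theta(p,q)}{T(q)},\qquad
\frac1{\DR}=\inf_p\,\sup_q\frac{\theta(p,q)}{T(q)},
\end{equation}
where $p$ ranges over schedules, $q$ over paths, and $\mu$ over finitely supported distributions on schedules. Both quantities can be computed to any accuracy.
\end{theorem}

The mixture $\mu$ appears because the expected time is averaged over messages, and different messages may follow different schedules. In particular, $\DR\le\CR$. The second formula is a convex feasibility problem: a schedule has ratio at most $\rho$ exactly when $\int_0^{\rho T(q)}I(p,q)\,dt\ge1$ for all $q$, and this integral is concave in $p$.

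\subsection{No finite description}
For fixed alphabets, an AVC is a point of $\mathbb R^{|\cX||\cY||\cS|}$.

\begin{definition}\label{def:sl}
A set in $\mathbb R^d$ is \emph{definable} if it is described by a finite formula built from real constants, $+$, $\times$, $\exp$, $=$, $<$, logical connectives, and quantifiers over real numbers. A function of the AVC has a \emph{finite-letter formula} if its graph is definable.
\end{definition}

This notion is broad. It allows any finite nesting of suprema and infima over distributions on alphabets bounded in terms of $|\cX|,|\cY|,|\cS|$. It allows any fixed number of channel uses, any algebraic combination of entropies and divergences, and case distinctions. It includes the classical AVC capacity and the expressions of \cite{LS1}.

\begin{theorem}[No single-letter formula]\label{th:nosl}
There is a family $\cW^\beta$, $0<\beta\le1/3$, of DSI channels with two states, six inputs and four outputs, for which
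\begin{equation}\label{eq:beta}
\CR=\DR=(1-\beta)\Big(1-\int_0^1(\beta/2)^{\lceil y/\beta\rceil}\,dy\Big).
\end{equation}
Neither $\CR$ nor $\DR$ has a finite-letter formula on the non-symmetrizable AVCs with these alphabets.
\end{theorem}

Theorem~\ref{th:nosl} concerns a family of channels. The next theorem concerns a single channel.

\begin{theorem}[Infinitely many distributions]\label{th:inf}
There is an AVC with two inputs, three states and four outputs such that $\CR_\ell<\CR$ for every finite $\ell$.
\end{theorem}

\subsection{Feedback}
\begin{theorem}[Competitive capacity with feedback]\label{th:fb}
For every non-symmetrizable AVC,
\[
\CR_{\rm fb}=\DR_{\rm fb}=\frac{C_\star}{C_\star+\Delta},\qquad\Delta=\max_q\,\big[C(q)-F(q)\big].
\]
\end{theorem}

Here $\Delta$ is the largest rate at which an encoder that has learned the state statistics falls behind the clairvoyant one. The deficit must then be repaid at rate $C_\star$.

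\section{Examples}\label{sec:examples}
Consider a DSI channel with two states and capacities $C_1=1$ and $C_2=c\in(0,1)$. Put $\gamma=1-c$, and identify $q$ with the probability of state~1. Then $C(q)=c+\gamma q$ and $\Tx=1/c$.

The following idea solves the game. Suppose that the worst state distribution is $q_\star=\beta$. The adversary picks a random path whose mean is $\beta$ at every time, so that no schedule gains on average. Subject to this, it wants the clairvoyant code to finish early. This resembles minimizing mean completion time when a fraction $\beta$ of the machines is fast. The classical rule gives the fast machines to the jobs nearest completion \cite{Pin}. Here that rule serves the paths in $\lceil1/\beta\rceil$ batches.

\begin{proposition}\label{prop:two}
Let $\beta\in(0,1)$ and $\alpha=\frac{C_\star}c\big(1-\int_0^1\gamma^{\lceil y/\beta\rceil}dy\big)$. Suppose that:
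\begin{enumerate}
\item[(i)] $I(p,\beta)\le C_\star$ for every input distribution $p$;
\item[(ii)] for each $w\in[0,\gamma/c]$, some $p$ has $I_1(p)=C_\star+(1-\beta)w$ and $I_2(p)=C_\star-\beta w$;
\item[(iii)] $\alpha<c$.
\end{enumerate}
Then $\DR=\alpha$. Moreover, $\CR=\alpha$ if in addition
\begin{enumerate}
\item[(iv)] $I_1(p)/c+I(p,\beta)/C_\star\le2$ for every $p$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
We evaluate \eqref{eq:game}. Let $N=\lceil1/\beta\rceil$ and $t_j=(1-\gamma^j)/c$. Thus
\[
t_0=0,\qquad t_1=1,\qquad t_j-t_{j-1}=\gamma^{j-1},\qquad t_j=1+\gamma t_{j-1}<1/c .
\]
Let $\pi_j=\beta$ for $1\le j<N$, and $\pi_N=1-(N-1)\beta\in(0,\beta]$. Put $\bar T=\sum_j\pi_jt_j\ge1$. Then $\alpha=C_\star\bar T$.

\textbf{The schedule.} Define
\[
w(t)=\frac{t_N-t_j}{\bar T\gamma^{j-1}}=\frac{\gamma(1-\gamma^{N-j})}{c\,\bar T}\quad\text{on }[t_{j-1},t_j),\quad1\le j\le N,
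\]
and $w(t)=0$ for $t\ge t_N$. This function is nonincreasing, with values in $[0,\gamma/c]$. By (ii), there is a schedule with $I(p(t),q)=C_\star+(q-\beta)w(t)$. Also
\[
\beta\int w=\frac{\beta}{\bar T}\sum_{j<N}(t_N-t_j)=\frac{t_N}{\bar T}-1 .
\]
Let $q$ be a path and $T=T(q)\in[1,1/c]$. By (iii), $T/\alpha>t_N$. Hence
\begin{equation}\label{eq:acc}
\int_0^{T/\alpha}I(p,q)\,dt=1+\frac{T-t_N}{\bar T}+\int qw .
\end{equation}
If $T\ge t_N$, this is at least $1$. Otherwise write $T=1+\gamma a$, with $0\le a<t_{N-1}$. The equation $\int_0^TC(q)=1$ gives $\int_0^Tq=T-a$. Since $w$ is nonnegative and nonincreasing, $\int qw\ge\int_a^Tw$. So \eqref{eq:acc} is at least $1+\phi(a)$, where
\[
\phi(a)=\frac{1+\gamma a-t_N}{\bar T}+\int_a^{1+\gamma a}w .
\]
The map $a\mapsto1+\gamma a$ sends $[t_{j-1},t_j]$ onto $[t_j,t_{j+1}]$, so $\phi$ is affine on each interval $[t_{j-1},t_j]$. By the choice of $w$, it vanishes at $t_0,\dots,t_{N-1}$. Therefore $\phi(a)=0$ and $\theta(p,q)\le T/\alpha$. This proves $\CR\ge\DR\ge\alpha$.

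\textbf{The paths.} For $1\le j\le N$, let $q_j=1$ on $[t_{j-1},t_j)$ and $q_j=\beta$ on $[t_N,\infty)$. For $j<N$, let $q_j=(\beta-\pi_N)/(1-\pi_N)$ on $[t_{N-1},t_N)$. Let $q_j=0$ elsewhere. Since $ct_{j-1}+\gamma^{j-1}=1$, we have $T(q_j)=t_j$. Also $\sum_j\pi_jq_j(t)=\beta$ for every $t$.

Fix any schedule $p$, and put
\[
J_j=\int_0^{1/c}I(p,q_j)\,dt,\qquad\Lambda=\int_0^{1/c}\big[C_\star-I(p,\beta)\big]dt\ge0 .
\]
Since $I$ is linear in $q$, we have $\sum_j\pi_jJ_j=C_\star/c-\Lambda$. After time $1/c$, the rate on each path is at most $C_\star$, by (i).

Suppose that $\theta(p,q_j)\le\rho t_j$ for all $j$, and let $\rho'=\max\{\rho,1/c\}$. Then $1\le J_j+C_\star(\rho't_j-1/c)$. Averaging with the weights $\pi_j$ gives $1\le\rho'\alpha$. By (iii), $\rho'>1/c$, so $\rho=\rho'\ge1/\alpha$. Thus $\DR=\alpha$.

\textbf{Expected time.} Assume (iv). We claim that
\begin{equation}\label{eq:lin}
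\theta(p,q_j)\ge\frac1c+\frac{1-J_j-\Lambda}{C_\star}.
\end{equation}
If $\theta(p,q_j)>1/c$, this follows from the bound on the rate after time $1/c$. Otherwise $J_j\ge1$. By (iv) and $I_2\le c$, the rate in either state is at most $c+(c/C_\star)[C_\star-I(p,\beta)]$. So $1\le c\,\theta(p,q_j)+c\Lambda/C_\star$, and \eqref{eq:lin} follows again.

Averaging \eqref{eq:lin} gives $\sum_j\pi_j\theta(p,q_j)\ge1/C_\star$ for every schedule, and hence for every mixture. A mixture with ratio $\rho$ therefore satisfies $\rho\bar T\ge1/C_\star$. Thus $\CR\le\alpha$.
\end{IEEEproof}

\noindent{\bf $\bullet$ The bilingual speaker.} The example of \cite{LS2} is a DSI channel with four inputs. Let $u$ be the probability of the pair of inputs that state~1 transmits. Then $I_1\le u$ and $I_2\le(1-u)/2$, with equality when each pair is used uniformly.

Here $c=1/2$ and $\beta=C_\star=1/3$. Condition (ii) holds with $u=(1+2w)/3$, and $\alpha=17/36<c$. Also $C(q)-F(q)=\min\{q,(1-q)/2\}$, so $\Delta=1/3$. Hence
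\[
\tfrac{17}{36}=\DR\le\CR\le\CR_{\rm fb}=\tfrac12 .
\]
The optimal deadline schedule uses $u=35/51$ until time $1$, then $29/51$ until time $3/2$, and then $1/3$. Condition (iv) fails for this channel, and we do not evaluate its $\CR$ exactly.

\medskip
\noindent{\bf $\bullet$ A family with infinitely many corners.} Let $0<\beta\le1/3$, $\gamma=\beta/2$ and $c=1-\gamma$. The input of $\cW^\beta$ is a pair $(a,u)\in\{0,1,2\}\times\{0,1\}$. In state $s$, the output consists of $s$ and the result of sending $u$ through a binary symmetric channel. This channel has crossover probability at most $1/2$, and its capacity $r_s(a)$ is given by
\[
\begin{array}{c|ccc}
&a=0&a=1&a=2\\\hline
r_1(a)&0&c&1\\
r_2(a)&c&c\,\frac{1-2\beta}{1-\beta}&0
\end{array}
\]

\begin{IEEEproof}[Proof of Theorem~\ref{th:nosl}]
The output bit has entropy at most $1$, so $I_s(p)\le\sum_ap(a)r_s(a)$. Equality holds when $u$ is uniform and independent of $a$. Thus $C_1=1$ and $C_2=c$. We check the conditions of Proposition~\ref{prop:two}.

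The quantity $\beta r_1(a)+(1-\beta)r_2(a)$ equals $c(1-\beta)\ge5/9$ for $a=0,1$, and equals $\beta$ for $a=2$. Give weight $x=(1-\beta)(1+w/c)$ to $a=1$, and weight $1-x$ to $a=0$. This yields
\[
I_1=c(1-\beta)+(1-\beta)w,\qquad I_2=c(1-\beta)-\beta w .
\]
The case $w=0$ shows that $C_\star=c(1-\beta)$, so (i) holds. The weight satisfies $x\le1$ when $w\le c\beta/(1-\beta)$. This covers $w\le\gamma/c$, because $c^2\ge1-\beta$. So (ii) holds. Next, $\alpha<1-\beta<c$, which is (iii).

It suffices to check (iv) on the three columns of the table. Its left side takes the values $1$, $2$ and $1/C_\star\le9/5$. This proves \eqref{eq:beta}.

When $\lceil1/\beta\rceil=N$, the integral in \eqref{eq:beta} equals the polynomial
\[
G_N(\beta)=\beta\sum_{j=1}^{N-1}\gamma^j+\big(1-(N-1)\beta\big)\gamma^N,\qquad\gamma=\beta/2 .
\]
The pieces $G_N$ and $G_{N+1}$ meet at $\beta=1/N$. Their difference
\[
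G_{N+1}-G_N=(N\beta-1)\gamma^N(1-\gamma)
\]
has a simple zero there. So the points of $(0,1/3)$ where \eqref{eq:beta} is not differentiable are exactly $\{1/N:N\ge4\}$.

Suppose that $\CR$ or $\DR$ had a finite-letter formula. The entries of $\cW^\beta$ are definable functions of $\beta$, because $h$ is definable. So \eqref{eq:beta} would be a definable function of $\beta$. Differentiability at a point is expressed by quantifiers over the reals, so $\{1/N:N\ge4\}$ would be a definable set. By Wilkie's theorem \cite{Wil}, every definable subset of $\mathbb R$ is a finite union of points and intervals. This is a contradiction.
\end{IEEEproof}

\section{Proof of Theorems~\ref{th:game} and~\ref{th:fb}: Achievability}\label{sec:ach}
Let $V$ and $\widehat V$ be the right-hand sides in \eqref{eq:game}, and let $B=3/C_\star$. An \emph{$(\epsilon,\rho)$-code} has $P_e\le\epsilon$ and $\tau_k(\bs)\le\rho\,n_k(\bs)$ for all $\bs$. Under the deadline criterion, the second condition becomes $\Pr(\tau>\rho\,n_k(\bs)\mid\bs)\le\epsilon$.

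By Lemma~\ref{lem:bench}, two statements suffice for $1/\CR=V$. First, if $\rho>V$, then $(\epsilon,\rho)$-codes exist for every $\epsilon>0$ and all large $k$. Second, if for arbitrarily small $\epsilon$ they exist for infinitely many $k$, then $\rho\ge V$. The other three capacities are treated in the same way.

Below, $o(1)$ refers to $k\to\infty$ with the other parameters fixed, and is uniform over state sequences and paths. Constants in $O(\cdot)$ depend only on the channel and on $\rho$.

Suppose that $\Tx/\delta$ is an integer. A \emph{grid schedule} is constant on each interval $[(j-1)\delta,j\delta)$ and equals $p_\star$ from time $\Tx$ on. A \emph{grid path} is defined likewise, with $q_\star$. A grid schedule has $\theta_b\le B$ for $b\le2$. Define
\[
V_\delta(b)=\inf_\mu\sup_q\frac{\E_\mu\theta_b(p,q)}{T(q)}
\]
over grid schedules and grid paths. Define $\widehat V_\delta(b)$ in the same way, with $\mu$ a point mass. The Appendix proves the next lemma, and deduces computability from it.

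\begin{lemma}\label{lem:grid}
For $b\in[1/2,2]$, both $|V_\delta(b)-V|$ and $|\widehat V_\delta(b)-\widehat V|$ are $O(\delta+|b-1|)$.
\end{lemma}

We first build a code with common randomness and then remove the randomness.

\textbf{Encoding.} Fix a small $\delta>0$. Use $J=\lceil(B+1)/\delta\rceil$ blocks of length $n=\lfloor\delta k\rfloor$, and a message of $k-\lceil2\log k\rceil$ bits. For each message, each block and each type $P$, draw an independent word uniformly from the type class of $P$. A \emph{rule} chooses the type $P_j$ of block $j$. With feedback, it may use the inputs and outputs of earlier blocks. The encoder sends the word indexed by its message, by $j$ and by $P_j$.

\textbf{Decoding.} For each message $m$, the decoder applies the rule to the observed outputs and finds the words $x_j(m)$ that $m$ would have produced. The \emph{score} of $m$ after $j$ blocks is $\sum_{i\le j}n\hat I(x_i(m);y_i)$, where $\hat I$ is the empirical mutual information. The decoder stops when some score reaches $(1+\delta)k$, and outputs that message. It stops after $J$ blocks in any case.

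\textbf{Analysis.} Fix $\bs$, and let $q_j$ be its type in block $j$. For the analysis, let transmission continue through all $J$ blocks.

The outputs are independent of the words of a wrong message. Given the outputs and the earlier words of that message, its next word is uniform on a type class. By the method of types \cite{CK}, the conditional mean of $2^{n\hat I}$ is at most $(n+1)^{|\cX|+|\cX||\cY|}$. Hence the mean of $2^{\text{score}}$ after $J$ blocks is polynomial in $k$. Scores never decrease. Markov's inequality and a union bound show that some wrong message reaches the threshold with probability at most ${\rm poly}(k)2^{-\delta k}$.

Each transmitted word is also uniform on its type class, given the past. Apply Hoeffding's inequality, first for sampling without replacement and then for the channel noise. With probability $1-o(1)$, the joint type of input and output in every block $j$ is within $o(1)$ of $P_j(x)W_{q_j}(y|x)$. We work on these two high-probability events. Their complement adds $o(1)$ to the error and $o(k)$ to the expected time.

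\textbf{The rule without feedback.} Let $\delta$ divide $\Tx$, let $b=1+2\delta$, and let $\mu$ attain $V_\delta(b)$ to within $\delta$. Draw $p\sim\mu$ as part of the common randomness, and use the types nearest to the values of $p$.

Let $q$ be the path with values $q_1,\dots,q_J$ on consecutive intervals of length $\delta$, followed by $q_\star$. After $\lceil\theta_b(p,q)/\delta\rceil$ blocks, the true score is at least $bk-o(k)$, which exceeds the threshold. Replacing $q$ by $q_\star$ after time $\Tx$ gives a grid path. This leaves $T$ unchanged and does not decrease $\theta_b$. Finally, $T(q)\le n_k(\bs)/k+\delta+o(1)$. By Lemma~\ref{lem:grid}, the expected decoding time is at most $(V+O(\delta))\,n_k(\bs)$.

Taking $\mu$ to be a point mass gives $\tau\le(\widehat V+O(\delta))\,n_k(\bs)$ with probability $1-o(1)$.

\textbf{The rule with feedback.} Fix a small $\eta>0$. Choose a finite set $\mathcal N$ of input distributions of full support that contains, for every channel, an input within $\eta$ of its capacity. Group the blocks into epochs of $R$ blocks, and take $\delta=\eta/R$.

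In each epoch, start the exponential weights algorithm afresh, with experts $\mathcal N$. The gain of $p$ in block $j$ is its mutual information across the empirical channel of that block, which the encoder knows by feedback. For a suitable constant $R$, the total weighted gain in an epoch is within $\eta R$ of that of the best expert \cite[Theorem~2.2]{CL}. Let $P_j$ be the type nearest to the weighted mean of the experts.

By concavity, the empirical mutual information in block $j$ is at least the weighted gain minus $o(1)$. The entries of $P_j$ are bounded away from zero, so the empirical channel is within $o(1)$ of $W_{q_j}$. Let $\bar q$ be the state type of the epoch. By convexity in the channel, the true score grows during the epoch by at least $F(\bar q)-3\eta$ per channel use. Moreover,
\[
F(\bar q)\ge\max\{C(\bar q)-\Delta,\ C_\star\}.
\]
Let $n_1\le n_k(\bs)+\eta k$ be the end of the epoch containing time $n_k(\bs)$. At time $n_1$, the score is at least $k-(\Delta+3\eta)n_1$. Each later epoch adds at least $C_\star-3\eta$ per channel use. Thus
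\[
\tau\le(1+\Delta/C_\star+O(\eta))\,n_k(\bs).
\]
The $J$ blocks suffice, since the lower bound $C_\star-3\eta$ holds in every epoch.

\textbf{Removing the common randomness.} We follow \cite{Ahl}. Draw $L=2^{\lceil2\log k\rceil}$ independent copies of the random code. Only $|\cS|^{nJ}=2^{O(k)}$ state prefixes matter. For each prefix, consider three bounded quantities: the error probability, the expected value of $\tau/k$, and the probability of missing the deadline found above. By Hoeffding's inequality, each of their averages over the copies is within $k^{-1/4}$ of its mean, except with probability $2^{-\Omega(k^{3/2})}$. Fix copies for which this holds for every prefix.

Let the first $\log L$ bits of a $k$-bit message select a copy. Send them in $\lceil\sqrt k\rceil$ channel uses with a deterministic AVC code of vanishing average error, which exists by \cite{CN}. Send the remaining bits with the selected copy. The preamble adds $o(1)$ to the error and $o(k)$ to the decoding time. Shifting $\bs$ past the preamble changes $n_k(\bs)$ by $o(k)$. The resulting code is deterministic. Letting $\delta\to0$, or $\eta\to0$ with feedback, completes the proof.\hfill$\blacksquare$

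\section{Proof of Theorems~\ref{th:game} and~\ref{th:fb}: Converse}\label{sec:con}
We use the following form of the strong converse. Its proof is in the Appendix.

\begin{lemma}\label{lem:sc}
Fix $\delta>0$. A message uniform on at least $2^{(1-\delta/2)k}$ values is sent over memoryless channels $V_1,\dots,V_r$, where $r\le Bk$, possibly with feedback. Suppose that there are output distributions $Q_i$ with
\[
\sum_{i\le r}D\big(V_i(\cdot|X_i)\,\big\|\,Q_i\big)\le(1-\delta)k\quad\text{almost surely.}
\]
Then every decoder is correct with probability $o(1)$, uniformly over the channels and the code.
\end{lemma}

\textbf{From a code to a mixture.} Take an $(\epsilon,\rho)$-code without feedback. Let $\delta$ divide $\Tx$, and put $n=\lfloor\delta k\rfloor$ and $b=1-\delta$. Let $p^m$ be the grid schedule whose $j$th value, for $j\le\Tx/\delta$, is the type of the $j$th block of $E(m)$. Let $\mu_k$ be the law of $p^M$.

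Group the messages by their schedule. There are polynomially many classes. Hence the classes with fewer than $2^{(1-\delta/2)k}$ messages have total probability $o(1)$.

Fix a grid path $q$ with values $q_j$. Draw a state sequence $\mathbf S$ with independent entries, using the law $q_j$ in block $j$. The averaged channel is memoryless, and the code has error at most $\epsilon$ on it. Also $n_k(\mathbf S)/k\to T(q)$ in probability and in mean, uniformly in $q$.

Let $j(p)$ be the largest integer with $j(p)\delta<\theta_b(p,q)$. Consider a large class with schedule $p$, whose values are $p_j$. In block $j\le\Tx/\delta$, let $Q_i$ be the output law of $W_{q_j}$ under $p_j$. In later blocks, let $Q_i$ be the capacity-achieving output law of $W_{q_\star}$. For every message of the class, the divergences in block $j$ sum to at most $nI(p_j,q_j)$. Over the first $j(p)$ blocks, they sum to at most $(n/\delta)b\le(1-\delta)k$.

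By Lemma~\ref{lem:sc}, the probability that the decoder stops within $j(p)$ blocks and is correct is $o(1)$. Averaging over the classes gives
\begin{equation}\label{eq:stop}
\Pr\big(\tau\le n\,j(p^M)\big)\le\epsilon+o(1).
\end{equation}

\textbf{Expected time.} We have $\theta_b(p,q)-\delta\le\delta j(p)\le B$ and $\E\tau\le\rho\,\E n_k(\mathbf S)$. So \eqref{eq:stop} gives
\begin{equation}\label{eq:conv}
\E_{\mu_k}\theta_{1-\delta}(p,q)\le\rho\,T(q)+\delta+B\epsilon+o(1)
\end{equation}
for all grid paths $q$. The mixture $\mu_k$ does not depend on $q$. Therefore $V_\delta(1-\delta)\le\rho+O(\delta+\epsilon)$. Letting $\delta,\epsilon\to0$ in Lemma~\ref{lem:grid} gives $\rho\ge V$.

\textbf{Deadlines.} Now $\tau\le\rho k(T(q)+\delta)$ with probability at least $1-\epsilon-o(1)$. Together with \eqref{eq:stop}, this shows for large $k$ that
\[
\theta_b(p^M,q)\le\rho\,T(q)+O(\delta)
\]
with probability at least $1-3\epsilon$. By concavity, the mean schedule $\E p^M$ collects at least $b(1-3\epsilon)$ by that time. Hence $\widehat V_\delta(b(1-3\epsilon))\le\rho+O(\delta)$, and $\rho\ge\widehat V$ follows.

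\textbf{Feedback.} Let $q$ attain $\Delta$, and put $T=1/C(q)$. Draw the first $\lfloor kT\rfloor$ states independently from $q$, and the rest from $q_\star$. Then $n_k(\mathbf S)/k\to T$.

The averaged channels have capacity $F(q)$ and then $C_\star$. Since $1-TF(q)=T\Delta$, these capacities sum to $k+O(1)$ at time $kT(1+\Delta/C_\star)$. Each is at least $C_\star$. Lemma~\ref{lem:sc}, with the capacity-achieving output laws, gives
\[
\Pr\Big(\tau\le k\big[T(1+\Delta/C_\star)-2\delta/C_\star\big]\Big)\le\epsilon+o(1).
\]
Letting $\delta,\epsilon\to0$ gives $\rho\ge1+\Delta/C_\star$ under either criterion.\hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:inf}}\label{sec:inf}
We construct a channel on which any jump in a schedule can be smoothed at a profit. We then treat the constant schedule separately.

\textbf{The channel.} Let $\cX=\{0,1\}$ and $\cS=\{\circ,+,-\}$. The output is a fair flag, $\mathsf A$ or $\mathsf B$, and a bit.
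\begin{itemize}
\item Under flag $\mathsf A$, the bit equals $1$ with probability $(2x+\mathbf 1\{s\ne\circ\})/3$.
\item Under flag $\mathsf B$, the bit is $x$ in state $+$, is $1-x$ in state $-$, and is uniform in state $\circ$.
\end{itemize}
Under flag $\mathsf A$, the probability of the bit $1$ is at most $1/3$ for $x=0$ and at least $2/3$ for $x=1$, in every state. So the AVC is not symmetrizable.

States $+$ and $-$ have the same capacity. When they are equally likely, flag $\mathsf B$ carries no information. The adversary may therefore give them equal weight. Write $q\in[0,1]$ for their total weight, and $p=\Pr(X=1)$. Then
\[
I(p,q)=\frac12\Big[h\Big(\frac{2p+q}3\Big)-p\,h\Big(\frac{2+q}3\Big)-(1-p)\,h\Big(\frac q3\Big)\Big].
\]
We need the following properties.
\begin{enumerate}
\item[(a)] We have $\partial_p^2I=\frac29h''(\frac{2p+q}3)\le-\frac89$. For $0<p<1$, the function $I$ is strictly convex in $q$, because $-h''$ is strictly convex.
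\item[(b)] We have $I(p,q)=I(1-p,1-q)$. Hence $p_\star=q_\star=1/2$ is a saddle point.
\item[(c)] Let $c=C_\circ$. By (a) and (b), $I\le c$ everywhere and $C_\star<c$. Flag $\mathsf B$ gives $C_\pm>c$. So $C(q)=c+\gamma q$ for some $\gamma>0$, and $\Tx=1/c$.
\item[(d)] The derivative $\partial_qI$ tends to $+\infty$ as $q\to1$, and to $-\infty$ as $q\to0$. Both limits are uniform for $p$ in compact subsets of $(0,1)$.
\item[(e)] The derivative $\partial_pI(1/2,q)$ is zero at $q=1/2$ and positive for $q>1/2$. Indeed, with $m=(1+q)/3$, it equals
\[
\frac12\int_0^{1/3}\big[2h'(m)-h'(m+u)-h'(m-u)\big]du=\frac12\int_0^{1/3}\log\frac{1-u^2/m^2}{1-u^2/(1-m)^2}\,du .
\]
\end{enumerate}

\textbf{Reduction to one schedule.} Fix $\ell$. We may assume $\CR_\ell>0$. Put $\rho=1/\CR_\ell$, $K=\rho C_\star$ and $g=I-C_\star$. We claim that some function $p^*$ on $[0,\Tx]$ with at most $\ell$ pieces satisfies
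\begin{equation}\label{eq:star}
K\,T(q)+\int_0^{\Tx}g(p^*,q)\,dt\ge1\quad\text{for all paths }q .
\end{equation}

Let $p$ and $q$ be a grid schedule and a grid path, and let $b\le1$. Then
\[
\theta_b(p,q)\ge b\,\Tx+\frac1{C_\star}\Big(b-\int_0^{\Tx}I(p,q)\,dt\Big).
\]
If $\theta_b>\Tx$, this holds because the rate after $\Tx$ is $C_\star$. Otherwise the bracket is nonpositive, and $\theta_b\ge b\Tx$ by (c).

Take an $(\epsilon,\rho')$-code that is $\eta$-close to $\ell$ distributions, and insert this bound into \eqref{eq:conv}. By concavity, the mean schedule $\bar p_k$ of $\mu_k$ satisfies
\[
\rho'C_\star T(q)+\int_0^{\Tx}g(\bar p_k,q)\,dt\ge1-O(\delta+\epsilon)-o(1).
\]
The values of $\bar p_k$ are the block averages of the marginals $P_{X_i}$. So $\bar p_k$ is within $\eta\Tx+\ell\delta$, in $L^1[0,\Tx]$, of a function with at most $\ell$ pieces. These functions form a compact set in $L^1$. Let $\delta,\epsilon,\eta\to0$ and $\rho'\downarrow\rho$, with $k$ sufficiently large, and pass to a convergent subsequence. The function $I$ is uniformly continuous. Every path is an $L^1$ limit of grid paths on $[0,\Tx]$, and $T$ is continuous under such limits. This gives \eqref{eq:star}.

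Extend $p^*$ by $1/2$ after time $\Tx$. Apply \eqref{eq:star} to the path that equals $1$ until time $\Tn$ and $1/2$ afterwards. This gives
\[
K\Tn\ge1-(c-C_\star)\Tn>1-(c-C_\star)\Tx=C_\star\Tx .
\]
So we can fix $T'$ with $\Tx<T'<\rho\Tn$. Define
\[
\Phi(p,q)=K\,T(q)+\int_0^{T'}g(p,q)\,dt .
\]
Since $g(1/2,\cdot)\ge0$, we have $\Phi(p^*,q)\ge1$ for all $q$.

It suffices to find a schedule $p'$, equal to $1/2$ after time $T'$, with $\inf_q\Phi(p',q)>1$. Indeed, for $\rho''$ slightly below $\rho$ and every path $q$, we then have $\rho''T(q)\ge T'$ and
\[
\int_0^{\rho''T(q)}I(p',q)\,dt\ge\Phi(p',q)-(\rho-\rho'')C_\star\Tx\ge1 .
\]
Theorem~\ref{th:game} then gives $\CR\ge\DR\ge1/\rho''>\CR_\ell$. There are three cases.

\textbf{Case 1: $p^*$ equals $0$ or $1$ on an interval.} There $I=0$. Replace $p^*$ by $1/2$ on that interval. This raises $\Phi$ by at least $C_\star$ times its length, for every path.

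\textbf{Case 2: $p^*$ takes values in $(0,1)$ and has a jump.} For small $\xi>0$, put
\[
p_\pm(t)=p^*\Big(\frac t{1\pm\xi}\Big),\qquad p'=\frac{p_++p_-}2 .
\]
All these values lie in a fixed compact interval $\mathcal I\subset(0,1)$. Rescaling time in \eqref{eq:star} shows that, when $(1+\xi)\Tx\le T'$, every path $q$ satisfies
\begin{equation}\label{eq:pm}
K\,T_{1\pm\xi}(q)+\int_0^{T'}g(p_\pm,q)\,dt\ge1\pm\xi .
\end{equation}

By (d), there is $\nu\in(0,1/2)$, independent of $\xi$, with the following property. For $p\in\mathcal I$, we have $\partial_qg\le0$ on $(0,\nu]$ and $\partial_qg\ge K\gamma\Tx$ on $[1-\nu,1)$. Raising the values of a path that lie below $\nu$ up to $\nu$ increases neither term of $\Phi(p',q)$. Now lower the values above $1-\nu$ to $1-\nu$, removing area $a$ on $[0,T']$. This increases $T(q)$ by at most $\gamma a\Tx$, and decreases the integral by at least $K\gamma\Tx a$. So it suffices to bound $\Phi(p',q)$ for paths with values in $[\nu,1-\nu]$.

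Take such a path, and let $T=T(q)$. Define $q_\pm=q\pm\xi/(\gamma T)$ on $[0,T)$, and $q_\pm=q$ afterwards. For small $\xi$, these paths take values in $[\nu/2,1-\nu/2]$. They satisfy $T_{1\pm\xi}(q_\pm)=T$. Applying \eqref{eq:pm} to each and adding gives
\[
2KT+\int_0^{T'}\big[g(p_+,q_+)+g(p_-,q_-)\big]dt\ge2 .
\]

The function $g$ is smooth on $\mathcal I\times[\nu/2,1-\nu/2]$. At times when $p_+=p_-$, the first-order terms in $q$ cancel, and the integrand is at most $2g(p',q)+A\xi^2$. For small $\xi$, the remaining times form disjoint intervals around the jumps of $p^*$. Their total length is at least $2\xi t_1$, where $t_1>0$ is the first jump time. On these intervals, $|p_+-p_-|$ is at least the smallest jump. By (a), the integrand there is at most $2g(p',q)-\kappa+A\xi$. The constants $A,\kappa>0$ do not depend on $\xi$ or $q$. Therefore, for small $\xi$,
\[
2\Phi(p',q)\ge2+2\xi t_1(\kappa-A\xi)-AT'\xi^2 .
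\]
The right side exceeds $2$ when $\xi$ is small enough.

\textbf{Case 3: $p^*\equiv1/2$.} Define
\[
\psi_1(\xi)=\min_{q\in[0,1]}\big[K-C(q)+g(\tfrac12+\xi,q)\big],\qquad
\psi_0(\xi)=\min_{q\in[0,1]}g(\tfrac12+\xi,q)\le0 .
\]
Apply \eqref{eq:star} to a path that has a constant value $q$ until time $1/C(q)$ and equals $1/2$ afterwards. This shows that $\psi_1(0)\ge0$. Also $\psi_0(0)=0$.

At $\xi=0$, both minimizers are unique, by (a). The minimizer for $\psi_0$ is $1/2$. The minimizer $q_1$ for $\psi_1$ exceeds $1/2$, since the bracket has slope $-\gamma$ at $q=1/2$. By the envelope theorem and (e),
\[
\psi_1'(0)=\partial_pI(\tfrac12,q_1)>0,\qquad\psi_0'(0)=0 .
\]
Let $p'=1/2+\xi$ on $[0,\Tx)$, and $p'=1/2$ afterwards. For any path $q$, put $T=T(q)$ and use $\int_0^TC(q)=1$. For small $\xi>0$,
\[
\Phi(p',q)-1=\int_0^T\big[K-C(q)+g(p',q)\big]dt+\int_T^{T'}g(p',q)\,dt\ \ge\ \Tn\psi_1(\xi)+\Tx\psi_0(\xi)>0 .
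\]
This bound does not depend on $q$, and the proof is complete.\hfill$\blacksquare$

\section{Conclusions}
The competitive capacity of an AVC is determined by a computable continuous-time game. It has no finite-letter formula, even for two states known to the decoder, and attaining it can require infinitely many input distributions. With feedback it is single-letter.

Three questions remain. The channel in Theorem~\ref{th:inf} has no DSI, and we do not know whether a single DSI channel can require infinitely many distributions. The expected-time capacity of the bilingual example is computable and lies in $[17/36,1/2]$, but we have no closed form for it. Finally, we have not treated the regret criterion of \cite{LS1}.

\appendix
\subsection{Proof of Lemma~\ref{lem:sc}}
Let $Q_i'=(1-\eta)Q_i+\eta/|\cY|$, where $\eta>0$ satisfies $B\log\frac1{1-\eta}\le\delta/8$. Put
\[
Z=\sum_{i\le r}\log\frac{V_i(Y_i|X_i)}{Q_i'(Y_i)} .
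\]
The conditional means of the terms, given the message and the past, sum to at most $(1-7\delta/8)k$. Their conditional second moments are bounded in terms of $\eta$ and $|\cY|$. Chebyshev's inequality for martingales gives $\Pr(Z>(1-3\delta/4)k)=o(1)$.

On the complementary event, the likelihood of $Y^r$ given the message is at most $2^{(1-3\delta/4)k}\prod_iQ_i'(Y_i)$. The decoding regions are disjoint. So the probability of this event together with correct decoding is at most $2^{(1-3\delta/4)k}/2^{(1-\delta/2)k}=2^{-\delta k/4}$.\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:bench}}
Fix $\delta>0$. Draw a block code of length $\lceil(1+\delta)n_k(\bs)\rceil$ with independent symbols, where symbol $i$ has the capacity-achieving law of $W_{s_i}$. Its information density has mean at least $(1+\delta\Tn/\Tx)k$ and variance $O(k)$. Threshold decoding therefore has error $o(1)$. This proves the upper bound.

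Let $r$ be the largest integer with $\sum_{i\le r}C_{s_i}\le(1-\delta)k$. Then $r\ge n_k(\bs)-O(\delta k)$. Lemma~\ref{lem:sc}, with the capacity-achieving output laws, gives $\Pr(\tau>r)\ge1-\epsilon-o(1)$. For large $k$ this exceeds $\epsilon$. Since $\delta$ is arbitrary, the lower bound holds under both criteria.\hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:grid} and computability}
We treat $V$. Every step maps point masses to point masses, so the proof also applies to $\widehat V$. The constant schedule $p_\star$ shows that $V\le C_{\max}/C_\star$.

Let $V(b)=\inf_\mu\sup_q\E_\mu\theta_b(p,q)/T(q)$, over all schedules and paths. Dilating time by the factor $b$ shows that $\inf_\mu\sup_q\E_\mu\theta_b/T_b=V$. Since $|T_b-T|\le|b-1|\Tx$ and $T\ge\Tn$, we get $V(b)=V+O(|b-1|)$.

Given a schedule $p$, let $\bar p$ be its average on each grid interval before $\Tx$, followed by $p_\star$. Let $q$ be a grid path. By concavity and the saddle-point property, $\bar p$ has collected at least as much information as $p$ at every grid time. So $\theta_b(\bar p,q)\le\theta_b(p,q)+\delta$. Hence $V_\delta(b)\le V(b)+O(\delta)$.

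Given a path $q$, define the grid path $\bar q$ in the same way, using $q_\star$. Let $p$ be a grid schedule. By convexity and the saddle-point property, $\theta_b(p,q)\le\theta_b(p,\bar q)+\delta$. Since $C$ is linear, $T(\bar q)\le T(q)+\delta$. Hence $V(b)\le V_\delta(b)+O(\delta)$. This proves the lemma.

For computability, note that these arguments remain valid when $\Tx$ is replaced by a nearby larger rational number. Restrict the values of grid schedules and grid paths to finite nets that resolve $I$ and $C$ to within $\delta$. Replace the numbers $I(p,q)$, $C(q)$ and $C_\star$ by nonnegative rationals within $\delta$. Over the bounded time horizon, these changes alter both accumulated informations by $O(\delta)$. This moves $T$ by $O(\delta)$, and it places the new decoding time between $\theta_{1-O(\delta)}$ and $\theta_{1+O(\delta)}$. By the lemma, the resulting finite rational matrix game has value $V+O(\delta)$, and its pure-strategy min-max value is $\widehat V+O(\delta)$. The implied constants are explicit functions of $C_\star$ and $C_{\max}$.\hfill$\blacksquare$

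\begin{thebibliography}{99}
\bibitem{LS1} M. Langberg and O. Sabag, ``Competitive channel-capacity,'' arXiv:2306.07814, 2023.
\bibitem{BBT} D. Blackwell, L. Breiman, and A. J. Thomasian, ``The capacities of certain channel classes under random coding,'' \emph{Ann. Math. Statist.}, vol. 31, pp. 558--567, 1960.
\bibitem{LS2} M. Langberg and O. Sabag, ``Competitive analysis of arbitrary varying channels,'' arXiv:2407.02949, 2024.
\bibitem{SF} N. Shulman and M. Feder, ``Static broadcasting,'' in \emph{Proc. IEEE ISIT}, 2000.
\bibitem{DKF} S. C. Draper, F. R. Kschischang, and B. Frey, ``Rateless coding for arbitrary channel mixtures with decoder channel state information,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, pp. 4119--4133, 2009.
\bibitem{SG} A. D. Sarwate and M. Gastpar, ``Rateless codes for AVC models,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, pp. 3105--3114, 2010.
\bibitem{LF11} Y. Lomnitz and M. Feder, ``Communication over individual channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, pp. 7333--7358, 2011.
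\bibitem{Ahl} R. Ahlswede, ``Elimination of correlation in random codes for arbitrarily varying channels,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol. 44, pp. 159--175, 1978.
\bibitem{LF13} Y. Lomnitz and M. Feder, ``Universal communication over arbitrarily varying channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, pp. 3720--3752, 2013.
\bibitem{Kor} J. K\"orner, ``The concept of single-letterization in information theory,'' in \emph{Open Problems in Communication and Computation}. Springer, 1987.
\bibitem{EP} D. Elkouss and D. P\'erez-Garc\'ia, ``Memory effects can make the transmission capability of a communication channel uncomputable,'' arXiv:1601.06101, 2016.
\bibitem{Aga} M. Agarwal, ``Non-existence of certain kind of finite-letter mutual information characterization for a class of time-invariant Markoff channels,'' arXiv:1804.05977, 2018.
\bibitem{BSP} H. Boche, R. F. Schaefer, and H. V. Poor, ``Shannon meets Turing: Non-computability and non-approximability of the finite state channel capacity,'' arXiv:2008.13270, 2020.
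\bibitem{Wil} A. J. Wilkie, ``Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function,'' \emph{J. Amer. Math. Soc.}, vol. 9, pp. 1051--1094, 1996.
\bibitem{mimo} ``The capacity of a one-bit MIMO channel almost never has an exact expression: Non-analyticity in the power,'' arXiv:2612.27133, 2026.
\bibitem{Li} C. T. Li, ``First-order theory of probabilistic independence and single-letter characterizations of capacity regions,'' arXiv:2108.07324, 2021.
\bibitem{Eri} T. Ericson, ``Exponential error bounds for random codes in the arbitrarily varying channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 31, pp. 42--48, 1985.
\bibitem{CN} I. Csisz\'ar and P. Narayan, ``The capacity of the arbitrarily varying channel revisited: Positivity, constraints,'' \emph{IEEE Trans. Inf. Theory}, vol. 34, pp. 181--193, 1988.
\bibitem{Pin} M. L. Pinedo, \emph{Scheduling: Theory, Algorithms, and Systems}, 5th ed. Springer, 2016.
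\bibitem{CK} I. Csisz\'ar and J. K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge Univ. Press, 2011.
\bibitem{CL} N. Cesa-Bianchi and G. Lugosi, \emph{Prediction, Learning, and Games}. Cambridge Univ. Press, 2006.
\end{thebibliography}
\end{document}
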